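\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Disp}{G\text{-}\mathrm{Disp}_\mu}
\newcommand{\site}{(R)_{\mathbf{\Delta},\O_E}}

\begin{document}

\title[Prismatic $G$-displays and Witt coordinates]
{Prismatic $G$-displays and Witt coordinates:\\ a short proof of Ito's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
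Let $G$ be a smooth affine group scheme over the ring of integers of a finite
extension of $\mathbb{Q}_p$, with a 1-bounded cocharacter $\mu$. By a theorem of
K.~Ito, prismatic $G$-$\mu$-displays over a complete regular local ring with perfect
residue field are equivalent to $G$-$\mu$-displays over one Breuil--Kisin prism.
We give a short proof of this theorem in its full generality. We write the
self-coproducts of the prism in Witt coordinates. One identity of Witt vectors then
shows that their Frobenius is both contracting and compact, and the descent datum is
obtained by a single fixed point iteration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A crystal on the absolute prismatic site of Bhatt--Scholze \cite{BS} has a value at
every prism over the base ring. It is useful to know when one of these values carries
all the information. Ito \cite{Ito} proved that this happens for prismatic
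$G$-$\mu$-displays over complete regular local rings. The purpose of this paper is to
give a simpler proof of his theorem.

\subsection{Prismatic $G$-$\mu$-displays}\label{ss:intro}

We fix a finite extension $E/\mathbb{Q}_p$, a uniformizer $\pi$ of its ring of
integers $\O_E$, and a perfect field $k$ over $\O_E/\pi=\mathbb{F}_q$. We write $\O$
for the $\pi$-adically complete flat $\O_E$-algebra with $\O/\pi=k$. We also fix a
smooth affine $\O_E$-group scheme $G$ and a cocharacter
$\mu\colon\mathbb{G}_m\to G_\O$.

A complete regular local ring $R$ over $\O$ with residue field $k$ has a presentation
\[
R=A/I,\qquad A=\O[[t_1,\dots,t_n]],\qquad I=(\mathcal{E}),
\]
where the constant term of $\mathcal{E}$ is a uniformizer of $\O$. With the Frobenius
lift $\phi(t_i)=t_i^q$, the pair $(A,I)$ is an object of the absolute prismatic site
$\site$.

\begin{thm}[{\cite[Theorem 6.1.3]{Ito}; Theorem \ref{thm:main}}]\label{thm:intro}
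For 1-bounded $\mu$, evaluation at $(A,I)$ is an equivalence of groupoids
\[
\Disp(\site)\overset{\sim}{\longrightarrow}\Disp(A,I).
\]
\end{thm}

There is no restriction on $p$, $E$ or $n$. The group $G$ need not be reductive, and
$\pi$ may vanish in $R$.

As in \cite[Section 5.2]{ALB} and \cite{Ito}, the task is to show that a display over
$(A,I)$ has exactly one descent datum over the self-coproduct $A^{(2)}$. This is a
fixed point problem. The difficulty is that the operator in question contracts with
respect to the maximal ideal $\fm$ of $A$, whereas $A^{(2)}$ is complete only for
$\fa=(\pi,\mathcal{E})$.

We explain our argument for $n=1$. Put $d=\mathcal{E}$, and let $t$ and $t+dy$ be the
two images of $t_1$ in $A^{(2)}$. The $\delta$-structure attaches to $y$ a Witt vector
$(y_0,y_1,\dots)$, and to $d$ a Witt vector $[d]+V(u)$ with $u$ a unit. The $y_j$
generate $A^{(2)}$ topologically over $A$, and they satisfy
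\begin{equation}\label{eq:intro}
V\bigl(u\cdot(\phi(y_0),\phi(y_1),\dots)\bigr)
=[t+dy_0]-[t]-(dy_0,\,d^qy_1,\,d^{q^2}y_2,\dots).
\end{equation}
Two facts can be read off from the right hand side (Proposition \ref{prop:frob}).
\begin{itemize}
\item \emph{Contraction.} The kernel $K$ of $A^{(2)}\to A$ satisfies
$\phi(K)\subset d\fm K$.
\item \emph{Compactness.} Modulo any power of $\fa$, the image of $\phi$ lies in a
finitely generated $A$-module.
\end{itemize}
The first fact makes the iterates of our operator a Cauchy sequence. The second forces
its limit to lie in $A^{(2)}$.

\subsection{Relation to previous work}

Ansch\"utz--Le Bras \cite[Theorem 5.12]{ALB} treated minuscule Breuil--Kisin modules
for $n\le1$ and $E=\mathbb{Q}_p$. The closest work to ours is \cite{Ito}, which
contains the only proof known to us in the generality of Theorem \ref{thm:intro}. We
keep its reduction to descent data, and we replace its four technical steps.
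\begin{enumerate}
\item In \cite[Section 2.6]{Ito}, flatness of prismatic envelopes is obtained with
animated rings and $\O_E$-divided powers. We write down a basis
(Proposition \ref{prop:basis}).
\item In \cite[Section 6.2]{Ito}, coproducts are identified by passing to perfect
prisms. We use an elementary lifting property of $A$ (Lemma \ref{lem:maps}).
\item The key estimate \cite[Lemma 6.2.7]{Ito} is proved in \cite[Section 6.3]{Ito}
by base change to a divided power envelope and descent from it. We use
\eqref{eq:intro}.
\item In \cite[Section 6.4]{Ito}, the fixed point is found by nested d\'evissages of
congruence subgroups. Compactness allows one iteration in $G(A^{(2)})$
(Proposition \ref{prop:fixed}).
\end{enumerate}

For $E=\mathbb{Q}_p$, there are related descriptions by windows over Breuil--Kisin
frames in the theory of $(G,\mu)$-apertures; see \cite{GM} and
\cite[Section 3.2]{MY}. That theory rests on syntomification and derived deformation
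theory, and we do not use it.

\begin{rem}
Several of our ingredients are known. Describing products of prisms by Witt vectors is
an idea from the stacky approach of Drinfeld \cite{Dri} and Bhatt--Lurie \cite{BL},
where the formula $V(u)y=V(uF(y))$ underlies the description of the Hodge--Tate
divisor. Explicit computations of prismatic envelopes, in terms of the iterates
$\delta^j(y)$, appear in \cite[Section 2]{DL} and \cite[Section 3]{AKN}. The inclusion
$\phi(K)\subset dK$ and the contraction in the one-dimensional $p$-torsion free case go
back to \cite[Lemma 5.15]{ALB}. Lifting isomorphisms by iterating a divided Frobenius
is the method of Zink \cite{Zink} and Lau \cite[Proposition 7.1.5]{Lau}. What we add
is the use of \eqref{eq:intro} to obtain contraction and compactness at once, and the
use of compactness in place of d\'evissage.
\end{rem}

\subsection{Outline of this paper}

Section \ref{s:prisms} lists the generalities on Witt vectors and prisms that we take
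for granted, and constructs the flat coverings we need. Section \ref{s:displays}
recalls the definition of displays and proves their flat descent.
Section \ref{s:main} contains the proof of Theorem \ref{thm:intro}. No result on
displays or on prismatic envelopes is quoted.

\subsection*{Notation}

Rings are commutative $\O_E$-algebras, and homomorphisms are $\O_E$-linear. For an
ideal $N$ of a ring $B$, we put $G(N):=\ker(G(B)\to G(B/N))$. Two points of $G(B)$ are
\emph{congruent modulo $N$} if they have the same image in $G(B/N)$.

\section{Preliminaries on $\O_E$-prisms}\label{s:prisms}

\subsection{Witt vectors and $\delta_E$-rings}

We write $W(S)$ for the ring of $\pi$-typical Witt vectors $a=(a_0,a_1,\dots)$ over a
ring $S$, and $W_2(S)$ for its quotient of length two. The ghost components are
$\mathrm{gh}_j(a)=\sum_{i\le j}\pi^ia_i^{q^{j-i}}$. The shift $V$ is additive and
injective. Together with the Frobenius $F$ and the Teichm\"uller map $[\,\cdot\,]$, it
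satisfies
\[
a=[a_0]+V(a_1,a_2,\dots),\qquad V(a)b=V(aF(b)),\qquad [c]a=(c^{q^j}a_j)_{j\ge0}.
\]
If $\pi S=0$, then $F(a)=(a_j^q)_{j\geq 0}$. See \cite[Section 1.1]{Sch} for these
formulas.

We need two more facts. First,
\begin{equation}\label{eq:teich}
[c+c']=[c]+[c']\qquad\text{if } cc'=0,
\end{equation}
as one checks on ghost components over the $\pi$-torsion free ring
$\O_E[c,c']/(cc')$. Second, if $\pi$ lies in the Jacobson radical of $S$ and $a_0$ is
a unit, then $a$ is a unit. Indeed, $(ab)_j$ is the sum of $\mathrm{gh}_j(a)b_j$ and a
polynomial in $a_0,\dots,a_j,b_0,\dots,b_{j-1}$. Since $\mathrm{gh}_j(a)$ is a unit,
$ab=1$ can be solved recursively.

A \emph{$\delta_E$-ring} is a ring $B$ with a map $\delta\colon B\to B$ such that
$b\mapsto(b,\delta(b))$ is a homomorphism $B\to W_2(B)$. Its Frobenius
$\phi(b)=b^q+\pi\delta(b)$ is an endomorphism of $\delta_E$-rings. Colimits of
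$\delta_E$-rings are computed on the underlying rings. The map $\delta$ extends by
continuity to the completion along any finitely generated ideal containing $\pi$.

We use the following theorem of Joyal \cite{Joy} and Borger \cite{Bor}; see also
\cite[Section 2.1]{Mar}. \emph{The ring $W(S)$ is naturally a $\delta_E$-ring with
Frobenius $F$, and $W$ is right adjoint to the forgetful functor from $\delta_E$-rings
to rings.} The unit of the adjunction is a natural homomorphism
\[
\lambda\colon B\to W(B),\qquad \lambda(b)=(b,\delta(b),\dots),\qquad
\mathrm{gh}_j(\lambda(b))=\phi^j(b).
\]
We call the components $b_0,b_1,\dots$ of $\lambda(b)$ the \emph{Witt coordinates} of
$b$.

\begin{lem}\label{lem:witt}
Let $b$ be an element of a $\delta_E$-ring $B$.
\begin{enumerate}
\item We have $F(\lambda(b))=(\phi(b_j))_{j\geq 0}$.
\item The free $\delta_E$-ring $\O_E\{z\}$ is the polynomial ring on the Witt
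coordinates of $z$.
\item The ideal $(b_1,b_2,\dots)$ is the smallest $\delta$-stable ideal containing
$\delta(b)$. In particular, $\delta(b)=0$ implies $\lambda(b)=[b]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides equal $\lambda(\phi(b))$: the left because $\lambda$ commutes with
Frobenius, the right because $\lambda$ is natural with respect to $\phi$.

(2) By the adjunction, $f\mapsto(f(z_j))_j$ is a bijection from the set of ring
homomorphisms $\O_E\{z\}\to S$ to $W(S)$.

(3) In the $\delta_E$-ring $\O_E[z]$ with $\delta(z)=0$, ghost components show that
$\lambda(z)=[z]$. By (2), the kernel of $\O_E\{z\}\to\O_E[z]$ is thus
$(z_1,z_2,\dots)$. Now take the pushout along $\O_E\{z\}\to B$, $z\mapsto b$.
\end{proof}

\subsection{$\O_E$-prisms}

A \emph{prism} will always mean a bounded $\O_E$-prism. This is a $\delta_E$-ring $B$
with an invertible ideal $J$ such that $B$ is $(\pi,J)$-adically complete, $B/J$ has
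bounded $\pi$-power torsion, and $\pi\in J+\phi(J)B$. It is \emph{orientable} if $J$
is principal. A map $(B,J)\to(B',J')$ is a homomorphism of $\delta_E$-rings sending $J$
into $J'$. It is a \emph{flat covering} if $B'\otimes^{\mathbb{L}}_BB/(\pi,J)$ is a
faithfully flat $B/(\pi,J)$-module in degree zero.

The following standard facts underlie the definition of the prismatic sites. They come
from \cite[Sections 2 and 3]{BS}; for their formulation over $\O_E$, see \cite{Mar}
and \cite[Sections 2.3 and 2.5]{Ito}.
\begin{itemize}
\item[(P1)] The ring $B$ is $J$-adically complete, and $B/J$ is $\pi$-adically
complete. If $J=(d)$, then $\delta(d)$ is a unit. Every map of prisms satisfies
$J'=JB'$.
\item[(P2)] Pushouts along flat coverings exist, and are the completed tensor
products. A flat covering is faithfully flat modulo each $(\pi,J)^l$. The functors
$(B,J)\mapsto B$ and $(B,J)\mapsto B/J$ are sheaves for the flat topology.
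\item[(P3)] An \'etale $B/(\pi,J)$-algebra lifts uniquely to a $(\pi,J)$-completely
\'etale $B$-algebra, which is a prism over $(B,J)$ in a unique way. This defines the
\emph{\'etale site} of $(B,J)$. Every prism has an orientable \'etale covering.
\item[(P4)] Suppose that a $\delta_E$-ring $B'$ over $B$ is, as a module, the
$(\pi,J)$-adic completion of a free $B$-module on a nonempty set. Then $(B',JB')$ is a
prism, and a flat covering of $(B,J)$.
\end{itemize}
Here (P4) is the statement about completions in \cite[Lemma 3.7]{BS} and its proof,
which also gives the pushouts in (P2). That proof does not involve the
$\delta$-structure, so it applies to every $E$.

Maps out of $A=\O[[t_1,\dots,t_n]]$, where $\delta(t_i)=0$, are described by the
classical lifting argument for rings with a $p$-basis (cf.\ \cite[Section 1]{dJ}). No
continuity in the $t_i$ is assumed.

\begin{lem}\label{lem:maps}
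Let $(B,J)$ be a prism and $\bar f\colon A\to B/J$ a ring homomorphism. Then
$f\mapsto(f(t_i))_i$ is a bijection from the set of homomorphisms of $\delta_E$-rings
$f\colon A\to B$ lifting $\bar f$ to the set of $(b_i)\in B^n$ such that $b_i$ lifts
$\bar f(t_i)$ and $\delta(b_i)=0$.
\end{lem}

\begin{proof}
We first prove the following claim. \emph{Let $N$ be an ideal of a ring $S$ such that
$(\pi,N)$ is nilpotent. Given $\bar h\colon A\to S/N$ and lifts $b_i\in S$ of
$\bar h(t_i)$, there is a unique lift $h\colon A\to S$ with $h(t_i)=b_i$.}

Filtering $N$ by the ideals $(\pi,N)^jN$, we may assume $N^2=\pi N=0$. Then
$\mathrm{gh}_1\colon W_2(S)\to S$ factors through $W_2(S/N)$, and we get a
homomorphism
\[
\psi\colon A\xrightarrow{(\id,\delta)}W_2(A)\xrightarrow{W_2(\bar h)}W_2(S/N)
\longrightarrow S.
\]
It lifts $\bar h\circ\phi$ and sends $t_i$ to $b_i^q$. Every lift $h$ of $\bar h$
satisfies $h\circ\phi=\psi$. As $k$ is perfect, the map
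$A[Z_1,\dots,Z_n]/(Z_i^q-t_i)_i\to A$ given by $\phi$ on $A$ and by $Z_i\mapsto t_i$
is an isomorphism. So there is exactly one $h$ with $h\circ\phi=\psi$ and
$h(t_i)=b_i$, and it lifts $\bar h$. This proves the claim.

Now let $(b_i)$ be as in the lemma, and put $\fa=(\pi,J)$. The claim for the
surjections $B/\fa^l\to B/\fa$ gives a unique ring homomorphism $f\colon A\to B$ which
agrees with $\bar f$ modulo $\fa$ and has $f(t_i)=b_i$. By uniqueness for
$B/(\pi^l,J)\to B/\fa$, it lifts $\bar f$. The two homomorphisms $A\to W_2(B)$ given
by $a\mapsto(f(a),f(\delta(a)))$ and $a\mapsto(f(a),\delta(f(a)))$ lift $f$ and agree
on the $t_i$. By uniqueness for $W_2(B/\fa^l)\to B/\fa^l$, they are equal. (This
kernel is nilpotent since $(0,b)(0,b')=(0,\pi bb')$.) Thus $f$ commutes with $\delta$.
\end{proof}

\subsection{Flat coverings in Witt coordinates}

We now adjoin such elements $b_i$ freely.

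\begin{prop}\label{prop:basis}
Let $(B,(d))$ be a prism, $\fa=(\pi,d)$, and $v=(v_1,\dots,v_s)\in B^s$. There exist a
flat covering $B\langle v\rangle$ of $(B,(d))$ and elements
$y_1,\dots,y_s\in B\langle v\rangle$ with $\delta(v_i+dy_i)=0$ which have the
following properties.
\begin{enumerate}
\item For every prism $(B',J')$ over $(B,(d))$, evaluation at the $v_i+dy_i$ is a
bijection from the set of maps $B\langle v\rangle\to B'$ of prisms over $B$ to the set
of tuples $(b_i)$ with $b_i\in v_i+J'$ and $\delta(b_i)=0$.
\item Let $y_{i0},y_{i1},\dots$ be the Witt coordinates of $y_i$. Then
$B\langle v\rangle$ is the $\fa$-adic completion of the free $B$-module on the
monomials $y^\alpha=\prod_{i,j}y_{ij}^{\alpha_{ij}}$ with $0\le\alpha_{ij}<q$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:witt} (2), the free $\delta_E$-ring $B\{y\}$ on $y_1,\dots,y_s$ over
$B$ is the polynomial ring on the $y_{ij}$. Write
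\[
\lambda(d)=[d]+V(u),\qquad\lambda(v_i)=[v_i]+V(w_i),\qquad
\lambda(v_i+dy_i)=[v_i+dy_i]+V(e_i).
\]
Since $u_0=\delta(d)$ is a unit, so is $u\in W(B)$. Since $\lambda$ is a ring
homomorphism, we have
\begin{equation}\label{eq:basic}
[v_i]+V(w_i)+[d]\lambda(y_i)+V\bigl(uF(\lambda(y_i))\bigr)=[v_i+dy_i]+V(e_i).
\end{equation}
Let $C_0$ be the quotient of $B\{y\}$ by the components of the $e_i$. By
Lemma \ref{lem:witt} (3), it is the universal $\delta_E$-ring over $B$ with elements
$y_i$ satisfying $\delta(v_i+dy_i)=0$. We define $B\langle v\rangle$ to be its
$\fa$-adic completion.

Put $c_i=-u^{-1}w_i\in W(B)$, with components $c_{ij}$, and set
\[
\rho_{ij}:=(u^{-1}e_i+c_i)_j-c_{ij}\in B\{y\}.
\]
A ring homomorphism kills all $\rho_{ij}$ if and only if it kills the Witt vectors
$e_i$. Hence $C_0=B\{y\}/(\rho_{ij})_{i,j}$. Modulo $\fa$, equation \eqref{eq:basic}
reads $w_i+u\cdot(y_{ij}^q)_j=e_i$, so that
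\[
\rho_{ij}\equiv y_{ij}^q-c_{ij}\pmod{\fa B\{y\}}.
\]
Therefore the products $y^\alpha\rho^\beta$, with $0\le\alpha_{ij}<q$ and $\rho^\beta$
any monomial in the $\rho_{ij}$, form a basis of $B\{y\}/\fa$ over $B/\fa$. A map of
free modules which is bijective modulo a nilpotent ideal is bijective, so they also
form a basis of $B\{y\}/\fa^l$ over $B/\fa^l$. Those with $\beta\ne0$ span the ideal
generated by the $\rho_{ij}$. Thus the $y^\alpha$ form a basis of $C_0/\fa^l$ for
every $l$, which proves (2).

By (P4), $B\langle v\rangle$ is a prism and a flat covering of $B$. Finally, (1)
follows from the universal property of $C_0$, because $B'$ is $\fa$-adically complete
and $J'$ is generated by the nonzerodivisor $d$.
\end{proof}

\section{Prismatic $G$-$\mu$-displays}\label{s:displays}

In this section, prisms $(B,J)$ are equipped with a homomorphism of $\delta_E$-rings
$\O\to B$. The definitions are those of \cite[Sections 4 and 5.2]{Ito}.

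\subsection{Display group}

We grade the coordinate ring $\O[G]$ of $G_\O$ by giving $\xi$ degree $i$ if
$\xi(\mu(z)^{-1}g\mu(z))=z^i\xi(g)$ identically. The ideal $\fe$ of the unit section
is graded. The cocharacter $\mu$ is \emph{1-bounded} if the weights of
$z\mapsto\mathrm{Ad}(\mu(z)^{-1})$ on the Lie algebra are at most $1$. Equivalently,
$\fe/\fe^2$ lies in degrees $\le1$. \emph{We assume this from now on.}

The elements of positive degree generate the ideal of a closed subgroup
$P_\mu\subset G_\O$, which is smooth over $\O$ by \cite[Proposition 2.1.8]{CGP}. For a
prism $(B,J)$ with $J=(d)$, the \emph{display group} and its divided Frobenius are
\[
G_\mu(B):=\{g\in G(B)\mid\mu(d)g\mu(d)^{-1}\in G(B)\},\qquad
\sigma_d(g):=\phi(\mu(d)g\mu(d)^{-1}).
\]
The conjugation takes place in $G(B[1/d])$, and $G_\mu(B)$ is independent of $d$.

\begin{lem}[{cf.\ \cite[Section 4.3]{Lev}, \cite[Proposition 4.2.9]{Ito}}]
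\label{lem:group}
\
\begin{enumerate}
\item For every ideal $N\subset B$, we have $\mu(d)G(dN)\mu(d)^{-1}\subset G(N)$.
\item The group $G_\mu(B)$ is the preimage of $P_\mu(B/J)$ in $G(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\xi$ of degree $i$, we have
\begin{equation}\label{eq:weight}
\xi(\mu(d)g\mu(d)^{-1})=d^{-i}\xi(g).
\end{equation}

(1) Since $\fe^j/\fe^{j+1}$ lies in degrees $\le j$, an element of degree $i\ge1$
belongs to $\fe^i$. Let $g\in G(dN)$, and let $\xi\in\fe$ have degree $i$. Then
\eqref{eq:weight} lies in $N^i$ if $i\ge1$, and in $dN$ if $i\le0$. As
$\O[G]=\O\oplus\fe$, this proves (1).

(2) By \eqref{eq:weight}, the group $G_\mu(B)$ contains $P_\mu(B)$ and maps into
$P_\mu(B/J)$. It contains $G(J)$ by (1). It remains to note that
$P_\mu(B)\to P_\mu(B/J)$ is surjective, by smoothness and (P1).
\end{proof}

\subsection{$G$-$\mu$-displays and flat descent}

Let $G(B)_d$ be the set $G(B)$ with the right action $X\cdot g=g^{-1}X\sigma_d(g)$ of
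$G_\mu(B)$. If $d=\eta d'$ for a unit $\eta$, we identify $G(B)_d$ with $G(B)_{d'}$ by
$X\mapsto X\phi(\mu(\eta))$. This gives a $G_\mu(B)$-set $G(B)_J$ which depends only on
the prism. By (P2) and Lemma \ref{lem:group} (2), both $B\mapsto G_\mu(B)$ and
$B\mapsto G(B)_J$ are flat sheaves on orientable prisms. By (P3), they extend uniquely
to sheaves on all prisms.

\begin{defn}
A \emph{$G$-$\mu$-display} over $(B,J)$ is a $G_\mu$-torsor on the \'etale site of
$(B,J)$ with an equivariant map to the sheaf $B'\mapsto G(B')_{JB'}$. It is
\emph{banal} if the torsor is trivial. The groupoid of $G$-$\mu$-displays is denoted
by $\Disp(B,J)$.
\end{defn}

Once a generator $d$ is chosen, a trivialized banal display is thus an element
$X\in G(B)$. An isomorphism from $X'$ to $X$ is an element $g\in G_\mu(B)$ with
\begin{equation}\label{eq:iso}
g=X\sigma_d(g)X'^{-1}.
\end{equation}
If $f\colon(B,(d))\to(B',(d'))$ is a map with $f(d)=\eta d'$, the base change of $X$
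is $f(X)\phi(\mu(\eta))$.

The next proof follows the indication in \cite[Remark 4.3.9]{Ito}.

\begin{prop}[Flat descent]\label{prop:descent}
The groupoids $\Disp(B,J)$ form a stack for the flat topology.
\end{prop}

\begin{proof}
If the definition is made with flat torsors, the result is a stack for formal reasons.
So it suffices to show that a flat $G_\mu$-torsor over $(B,J)$ becomes trivial on an
\'etale covering. We may assume that $J$ is principal. The torsor is given by a flat
covering $B\to B'$ and a cocycle $c\in G_\mu(B'')$, where
$B''=B'\widehat\otimes_BB'$. We denote the two pullbacks to $B''$ by subscripts.

By ordinary faithfully flat descent, $c$ defines compatible $G$-torsors over the rings
$B/(\pi,J)^l$. These are smooth affine schemes. After an \'etale covering of $B$, the
first has a section, which lifts successively to all of them. Then $c=a_1^{-1}a_2$ for
some $a\in G(B')$. The same argument for $P_\mu$ and the rings $B/(\pi^l,J)$ shows,
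after a further \'etale covering, that $\bar c=b_1^{-1}b_2$ for some
$b\in P_\mu(B'/JB')$. Here the bar denotes reduction modulo $J$.

The two pullbacks of $b\bar a^{-1}$ agree, so it belongs to $G(B/J)$. We lift it to
$h\in G(B)$. Then $ha$ reduces to $b$, and so $ha\in G_\mu(B')$ by
Lemma \ref{lem:group} (2). Since $c=(ha)_1^{-1}(ha)_2$, the torsor is trivial.
\end{proof}

\section{Prismatic $G$-$\mu$-displays over complete regular local rings}\label{s:main}

\subsection{$G$-$\mu$-displays on the absolute prismatic site}

Let $R=A/I$ be as in Section \ref{ss:intro}. In this section we put
\[
d:=\mathcal{E},\qquad\fa:=(\pi,d)\subset\fm:=(\pi,t_1,\dots,t_n)\subset A.
\]
The objects of $\site$ are the prisms $(B,J)$ with a ring homomorphism $R\to B/J$. By
Lemma \ref{lem:maps} with $n=0$, the map $\O\to B/J$ lifts uniquely to a homomorphism
of $\delta_E$-rings $\O\to B$. So Section \ref{s:displays} applies, and we can form the
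groupoid of \emph{prismatic $G$-$\mu$-displays over $R$},
\[
\Disp(\site):=2\text{-}\!\!\varprojlim_{(B,J)\in\site}\Disp(B,J).
\]

\begin{thm}\label{thm:main}
For 1-bounded $\mu$, the evaluation functor $\Disp(\site)\to\Disp(A,I)$ is an
equivalence.
\end{thm}

\subsection{Coproducts of Breuil--Kisin prisms}

\begin{lem}\label{lem:coprod}
Every object of $\site$ has a flat covering which receives a morphism from $(A,I)$.
The coproducts of two and of three copies of $(A,I)$ in $\site$ are
\[
A^{(2)}=A\langle t_1,\dots,t_n\rangle,\qquad
A^{(3)}=A\langle t_1,\dots,t_n,t_1,\dots,t_n\rangle.
\]
\end{lem}

\begin{proof}
Let $(B,J)$ be an orientable object, and let $v_i\in B$ lift the image of $t_i$ in
$B/J$. By Lemma \ref{lem:maps} and Proposition \ref{prop:basis} (1), the flat covering
$B\langle v\rangle$ is the coproduct of $B$ and $A$. Likewise $B\langle v,v\rangle$ is
the coproduct of $B$ and two copies of $A$. In view of (P3), this proves both
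assertions.
\end{proof}

We treat the two cases together. Let $C=A\langle v\rangle$ be $A^{(2)}$ or $A^{(3)}$,
so that $v_i\in\fm$ and $\delta(v_i)=0$. By Proposition \ref{prop:basis} (2), the
elements of $C$ are uniquely of the form
\[
\sum_\alpha a_\alpha y^\alpha,\qquad a_\alpha\in A,\qquad
a_\alpha\to0\ \text{ $\fa$-adically}.
\]
Let $m\colon C\to A$ be the morphism which is the identity on each copy of $A$, and let
$K$ be its kernel. Since $m(v_i+dy_i)=v_i$, the map $m$ kills $y_i$, and hence all
$y_{ij}$. So $m$ sends a series to its constant coefficient.

For an ideal $\fb\subset A$, we have
\begin{equation}\label{eq:coeff}
\fb K=\Bigl\{\,\sum a_\alpha y^\alpha\in K\Bigm| a_\alpha\in\fb
\text{ for all }\alpha\,\Bigr\}.
\end{equation}
Indeed, by the Artin--Rees lemma, a family in $\fb$ tending to zero can be expressed in
finitely many generators of $\fb$ with coefficients tending to zero. Recall also that
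all ideals of $A$ are closed for the $\fm$-adic and $\fa$-adic topologies. It follows
that $\fb K$ is an $\fa$-adically closed ideal of $C$. We set
\[
K_r:=d\,\fm^rK\qquad(r\ge0).
\]
By \eqref{eq:coeff}, we have $K_0=dC\cap K$ and $\bigcap_rK_r=0$.

The following proposition is the main point of the paper.

\begin{prop}\label{prop:frob}
\
\begin{enumerate}
\item \textup{(Contraction)} We have $\phi(K)\subset K_1=d\fm K$.
\item \textup{(Compactness)} For every $l\geq 1$, the image of $\phi(C)$ in
$C/\fa^lC$ is contained in a finitely generated $A$-submodule.
\end{enumerate}
\end{prop}

\begin{proof}
Put $x_{ij}:=d^{q^j}y_{ij}$, so that $[d]\lambda(y_i)=(x_{ij})_j$. In $W(C)$, the
vectors $w_i$ and $e_i$ of \eqref{eq:basic} vanish. Using Lemma \ref{lem:witt} (1), we
obtain
\begin{equation}\label{eq:key}
V\bigl(u\cdot(\phi(y_{i0}),\phi(y_{i1}),\dots)\bigr)
=[v_i+x_{i0}]-[v_i]-(x_{i0},x_{i1},\dots),
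\end{equation}
where $u$ is a unit of $W(A)$.

(1) The ideal $K_1$ contains $v_ix_{i0}$, and it contains $x_{ij}$ for $j\ge1$. By
\eqref{eq:teich}, the right hand side of \eqref{eq:key} is therefore zero in
$W(C/K_1)$. Hence $\phi(y_{ij})\in K_1$ for all $i,j$. Now $K$ is the closure of the
ideal generated by the $y_{ij}$, the map $\phi$ is continuous since
$\phi(\fa)\subset\fa$, and $K_1$ is closed. This proves (1).

(2) Let $D\subset C$ be the $A$-subalgebra generated by the $x_{ij}$. The right hand
side of \eqref{eq:key} lies in $W(D)$, so $\phi(y_{ij})\in D$ for all $i,j$. Hence
$\phi(C)\subset D+\fa^lC$. A monomial $\prod x_{ij}^{\beta_{ij}}$ is divisible by $d^l$
as soon as $\sum q^j\beta_{ij}\ge l$, and this holds for all but finitely many
monomials.
\end{proof}

\begin{rem}
If $R/\pi$ is artinian, then $\fa$ is $\fm$-primary, $C$ is complete for the filtration
$(K_r)$, and part (2) is not needed below. Otherwise, choose $a\in\fm$ which is not
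nilpotent modulo $\fa$. The series $\sum_jda^jy_{1j}$ is Cauchy for $(K_r)$, but it has
no limit in $C$. Part (2) rules out this behavior for the sequence we shall construct.
\end{rem}

\subsection{Deformations of isomorphisms}

\begin{prop}\label{prop:fixed}
Let $X,X'\in G(C)$ be congruent modulo $K_0$. Then there is a unique $g\in G_\mu(C)$
such that $m(g)=1$ and $g=X\sigma_d(g)X'^{-1}$.
\end{prop}

\begin{proof}
Put $\Gamma:=G_\mu(C)\cap G(K)$, which contains $G(K_0)$ by Lemma \ref{lem:group}, and
put
\[
T(g):=X\sigma_d(g)X'^{-1}\qquad(g\in\Gamma).
\]
For $g\in\Gamma$, the element $\mu(d)g\mu(d)^{-1}$ lies in $G(K)$, as one sees by
applying $m$ and computing in $G(A[1/d])$. So $\sigma_d(g)\in G(K_1)$ by
Proposition \ref{prop:frob} (1), and $T$ maps $\Gamma$ into $G(K_0)$.

By Lemma \ref{lem:group} (1), Proposition \ref{prop:frob} (1), and the inclusion
$\phi(\fm)\subset\fm$, we have
\[
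\sigma_d(G(K_r))\subset\phi(G(\fm^rK))\subset G(K_{r+1}).
\]
Since $T(g)T(g')^{-1}=X\sigma_d(gg'^{-1})X^{-1}$, it follows that for
$g,g'\in\Gamma$,
\begin{equation}\label{eq:contract}
g\equiv g'\pmod{K_r}\quad\Longrightarrow\quad T(g)\equiv T(g')\pmod{K_{r+1}}.
\end{equation}
Two fixed points of $T$ are congruent modulo $K_0$, hence modulo every $K_r$. This
proves uniqueness.

For existence, set $g_r:=T^r(1)$. By \eqref{eq:contract}, we have $g_{r+1}\equiv g_r$
modulo $K_r$. Fix a function $\xi\in\O_E[G]$ and write
$\xi(g_r)=\sum_\alpha a_{\alpha,r}y^\alpha$. The constant coefficient does not depend
on $r$, and $a_{\alpha,r+1}-a_{\alpha,r}\in d\fm^r$. So for each $\alpha$, the sequence
$(a_{\alpha,r})_r$ has an $\fm$-adic limit $a_\alpha\in A$, and
$a_\alpha-a_{\alpha,r}\in d\fm^r$.

We claim that $a_\alpha\to0$ $\fa$-adically. The function $h\mapsto\xi(XhX'^{-1})$ on
$G_C$ is a finite sum $\sum_\nu c_\nu\otimes\xi_\nu$ with $c_\nu\in C$ and
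$\xi_\nu\in\O_E[G]$. Hence
\[
\xi(g_{r+1})=\sum_\nu c_\nu\,\phi\bigl(\xi_\nu(\mu(d)g_r\mu(d)^{-1})\bigr)
\in\sum_\nu c_\nu\,\phi(C)\qquad\text{for all }r\geq 0.
\]
Fix $l$. By Proposition \ref{prop:frob} (2), the images of these elements in
$C/\fa^lC$ lie in one finitely generated $A$-submodule, which involves only finitely
many of the $y^\alpha$. For every other $\alpha$, we have $a_{\alpha,r}\in\fa^l$ for all
$r\ge1$. As $\fa^l$ is $\fm$-adically closed, we get $a_\alpha\in\fa^l$. This proves
the claim.

Thus $\xi(g):=\sum a_\alpha y^\alpha$ is an element of $C$. By \eqref{eq:coeff}, it is
congruent to $\xi(g_r)$ modulo $K_r$. The map $\xi\mapsto\xi(g)$ is a homomorphism of
$\O_E$-algebras, because it is one modulo each $K_r$. It defines a point $g\in G(K_0)$
with $g\equiv g_r$ modulo $K_r$. By \eqref{eq:contract}, we have
$T(g)\equiv g_{r+1}\equiv g$ modulo $K_{r+1}$ for all $r$. Therefore $T(g)=g$.
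\end{proof}

\begin{prop}\label{prop:rigid}
Let $f_1,f_2\colon A\to C$ be maps of prisms over $\O$ such that $m\circ f_j=\id$ and
$f_j(a)\equiv a$ modulo $dC$ for all $a\in A$. For every $G$-$\mu$-display $\cQ$ over
$(A,I)$, there is a unique isomorphism $\epsilon\colon f_1^*\cQ\to f_2^*\cQ$ with
$m^*\epsilon=\id_{\cQ}$.
\end{prop}

The hypothesis holds for the structure maps of the coproduct $C$.

\begin{proof}
Suppose first that $\cQ$ is banal, given by $Y\in G(A)$. Write $f_j(d)=\eta_jd$ with
$\eta_j\in C^\times$. Then $f_j^*\cQ$ is given by $X_j:=f_j(Y)\phi(\mu(\eta_j))$. We
have $m(\eta_j)=1$, so $\phi(\mu(\eta_j))\in G(K_1)$ by
Proposition \ref{prop:frob} (1). Moreover $f_j(a)-a\in dC\cap K=K_0$ for all $a\in A$.
Hence $X_1\equiv Y\equiv X_2$ modulo $K_0$. In view of \eqref{eq:iso}, the assertion is
Proposition \ref{prop:fixed} with $X=X_2$ and $X'=X_1$.

In general, $\cQ$ becomes banal on an \'etale covering. Since $A/\fa$ is a complete
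local ring with residue field $k$, we can take this covering to be
$A'=A\otimes_\O\O'=\O'[[t_1,\dots,t_n]]$ for a finite unramified Galois extension
$\O'/\O$. By Proposition \ref{prop:basis} (1), we have
$A'\langle v\rangle=C\otimes_\O\O'$. The maps $f_j\otimes\id$ satisfy our hypothesis
over $\O'$, so the banal case gives a unique $\epsilon$ over $C\otimes_\O\O'$. Being
unique, it is Galois invariant. Isomorphisms of displays form an \'etale sheaf, so we
obtain existence and uniqueness over $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $p_1,p_2\colon A\to A^{(2)}$ and $p_{12},p_{13},p_{23}\colon A^{(2)}\to A^{(3)}$ be
the natural morphisms. By Proposition \ref{prop:descent} and Lemma \ref{lem:coprod},
the groupoid $\Disp(\site)$ is equivalent to the groupoid of pairs $(\cQ,\epsilon)$,
where $\cQ\in\Disp(A,I)$ and $\epsilon\colon p_1^*\cQ\to p_2^*\cQ$ is an isomorphism
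with
\begin{equation}\label{eq:cocycle}
p_{13}^*\epsilon=p_{23}^*\epsilon\circ p_{12}^*\epsilon.
\end{equation}
Under this equivalence, evaluation is the faithful functor $(\cQ,\epsilon)\mapsto\cQ$.

We claim that \eqref{eq:cocycle} holds if and only if $m^*\epsilon=\id$. Pulling
\eqref{eq:cocycle} back to $A$ gives $m^*\epsilon=m^*\epsilon\circ m^*\epsilon$, so
that $m^*\epsilon=\id$. Conversely, if $m^*\epsilon=\id$, then both sides of
\eqref{eq:cocycle} pull back to the identity over $A$. They are then equal by
Proposition \ref{prop:rigid} for $A^{(3)}$.

By Proposition \ref{prop:rigid} for $A^{(2)}$, every $\cQ$ therefore has exactly one
descent datum $\epsilon_{\cQ}$. In particular, evaluation is essentially surjective. If
$h\colon\cQ\to\cQ'$ is an isomorphism, then
$(p_2^*h)^{-1}\circ\epsilon_{\cQ'}\circ p_1^*h$ is a descent datum on $\cQ$, so it
equals $\epsilon_{\cQ}$. Thus $h$ respects the descent data, and evaluation is full.
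\qed

\begin{thebibliography}{99}

\bibitem{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{Prismatic Dieudonn\'e theory},
Forum Math. Pi \textbf{11} (2023), e2.

\bibitem{AKN} B.~Antieau, A.~Krause, and T.~Nikolaus, \emph{On the $K$-theory of
$\mathbf{Z}/p^n$}, arXiv:2405.04329.

\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology},
arXiv:2201.06120.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology},
Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem{Bor} J.~Borger, \emph{The basic geometry of Witt vectors, I: The affine case},
Algebra Number Theory \textbf{5} (2011), no.~2.

\bibitem{CGP} B.~Conrad, O.~Gabber, and G.~Prasad, \emph{Pseudo-reductive groups},
2nd ed., Cambridge University Press, 2015.

\bibitem{dJ} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and
rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

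\bibitem{Dri} V.~Drinfeld, \emph{Prismatization}, arXiv:2005.04746.

\bibitem{DL} H.~Du and T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules
and $F$-crystals}, J. Eur. Math. Soc. \textbf{28} (2026), 2581--2636.

\bibitem{GM} Z.~Gardner and K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld
and the moduli of $p$-divisible groups}, arXiv:2412.10226.

\bibitem{Ito} K.~Ito, \emph{Prismatic $G$-displays and descent theory},
Algebra Number Theory \textbf{19} (2025), no.~9; arXiv:2303.15814.

\bibitem{Joy} A.~Joyal, \emph{$\delta$-anneaux et vecteurs de Witt},
C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

\bibitem{Lau} E.~Lau, \emph{Higher frames and $G$-displays},
Algebra Number Theory \textbf{15} (2021), 2315--2355.

\bibitem{Lev} B.~Levin, \emph{$G$-valued crystalline representations with minuscule
$p$-adic Hodge type}, Algebra Number Theory \textbf{9} (2015); arXiv:1403.0553.

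\bibitem{MY} K.~Madapusi and A.~Youcis, \emph{On canonicity for integral models of
Shimura varieties with hyperspecial level}, arXiv:2604.06442.

\bibitem{Mar} S.~Marks, \emph{Prismatic $F$-crystals and Lubin--Tate
$(\varphi_q,\Gamma)$-modules}, arXiv:2303.07620.

\bibitem{Sch} P.~Schneider, \emph{Galois representations and
$(\varphi,\Gamma)$-modules}, Cambridge University Press, 2017.

\bibitem{Zink} T.~Zink, \emph{The display of a formal $p$-divisible group},
Ast\'erisque \textbf{278} (2002), 127--248.

\end{thebibliography}

\end{document}
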